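\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ee{\varepsilon}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Strong solutions and domains of attraction]
{One-dimensional coarsening:\\ Strong solutions and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazar and Pemantle proved that the Poisson process is invariant, up to scale,
under a deterministic coarsening dynamics on the line. They conjectured that the
infinite system has a strong solution, and that every stationary renewal process
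of finite mean is attracted to the Poisson process. We prove the first conjecture,
with uniqueness, for every stationary initial law. The second is false, even if
arbitrary rescaling is allowed and all exponential moments are finite. We prove a
different universality theorem: for each $\alpha\in(1,2)$ there is a self-similar
state, growing like $e^{2\alpha t/(\alpha-1)}$, which attracts exactly those renewal
processes whose cell lengths have a regularly varying tail of index $-\alpha$.
We also construct invariant point processes with every exponential growth rate.
\end{abstract}

\maketitle

\section{Introduction}

In a coarsening system large cells grow at the expense of small ones. One expects
that the pattern of cells, viewed at its own growing scale, settles into a
statistical equilibrium which retains little of the initial condition. This is hard
to prove when cells interact only with their neighbors, because correlations
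develop and the distribution of cell sizes obeys no closed equation.

We consider the model studied by Lazar and Pemantle~\cite{LP}. Particles divide
the line into cells. If $x^-<x<x^+$ are consecutive occupied positions, the rules are
\begin{gather}
\frac{dx}{dt}=2x-x^--x^+ , \label{eq:rule1}\\
\text{particles that meet remain together.} \label{eq:rule2}
\end{gather}
Our first aim is to show that these rules define a flow on infinite
configurations. The second is to find states that attract renewal processes
under this flow, and to say exactly which ones they attract. Both rest on
stability estimates for the function giving the distance to the nearest particle.

\subsection*{Previous Work}
The main result of~\cite{LP} is Poisson invariance. On an interval with frozen
particles at the ends, a Poisson process of intensity $\lambda$ evolves in time
$t$ to one of intensity $\lambda e^{-2t}$ \cite[Corollary~2.2]{LP}, and the same
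holds for a weak solution on the line. Convergence of the finite systems to a
strong solution is Conjecture~8.1 there. Conjecture~8.2 asserts that a
stationary renewal process with mean gap $m$, evolved and rescaled by $e^{-2t}$,
tends to a Poisson process of intensity $1/m$.

For the same dynamics Eichenberg~\cite{Ei} constructed, by working backward in time,
special solutions that coarsen at some exponential rate in $(0,2]$. A mean field
analysis of Hell\'en and Krug~\cite{HK} had indicated that the rate depends on the
initial distribution. For a nonlinear variant, Helmers, Niethammer and
Vel\'azquez~\cite{HNV} proved existence of infinite solutions and showed that
uniqueness can fail.

Sensitivity to the tail of the initial law is well known in mean field models, and
our statements are patterned on theirs. Niethammer and Pego~\cite{NP} found a dense
set of data with no self-similar limit in the Lifshitz--Slyozov--Wagner model; see
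also~\cite{CP}. Domains of attraction are characterized by regular variation in
\cite{MP} for solvable coagulation equations and in \cite{MNP} for min-driven
clustering. Limit theorems for spatial models with random dynamics appear in
\cite{FMRT}, where the renewal property is preserved, and in \cite{DEG}, where
there is a linear dual process. Our proofs use neither kind of structure.

\section{Results}

Let $\CC$ be the space of nonempty closed sets $F\subseteq\R$, with the topology of
locally uniform convergence of $d_F(x):=\dist(x,F)$. It is a complete separable
metric space in which the sets $\{F:d_F(0)\le K\}$ are compact. Convergence in law,
written $\Rightarrow$, refers to this topology. It is implied by convergence in law of
counting measures, so our negative results hold in that sense too. The {\em cells} of
$F$ are the components of its complement. Let $L(F)$ be the length of the cell
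containing the origin, with $L(F)=0$ if $0\in F$.

\begin{thm}[strong solution]\label{th:strong}
Let $X$ be locally finite with $d_X(x)=o(|x|)$ as $|x|\to\infty$. Then
\eqref{eq:rule1}--\eqref{eq:rule2} has exactly one solution $X_t=\Phi_tX$
starting from $X$, in the sense of Definition~\ref{def:sol}. As $D\to\infty$, each
particle trajectory of the system on $[-D,D]$ with frozen endpoints converges to the
corresponding trajectory of this solution, locally uniformly in time. The hypothesis
holds almost surely for every stationary, almost surely nonempty point process.
\end{thm}

This proves Conjecture~8.1 of~\cite{LP}. In Section~\ref{sec:line} we extend $\Phi_t$ by
continuity to all $F\in\CC$ with $d_F(x)=o(|x|)$. A {\em state} is a stationary random
closed set $\Xi$ with $0<L(\Xi)<\infty$ almost surely. Thus its cells are bounded
and cover almost all of the line. It is {\em invariant with rate $\gamma$} if
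$e^{-\gamma t}\Phi_t\Xi$ has the law of $\Xi$ for all $t\ge0$. By
Theorem~\ref{th:strong} and the result of~\cite{LP} quoted above, Poisson processes
are invariant with rate~$2$.

Now let $X_0$ be a stationary renewal process whose gap law $\nu$ on $(0,\infty)$
has mean $m<\infty$. Put
\[
L_t:=L(X_t),\qquad d_t:=d_{X_t}(0),\qquad
G(x):=\P(L_0>x)=\frac1m\int_{(x,\infty)}y\,\nu(dy).
\]
Say that $\nu$ has {\em tail index $\alpha$} if
$\nu(cx,\infty)/\nu(x,\infty)\to c^{-\alpha}$ as $x\to\infty$ for all $c>0$.
If $\alpha>1$ we may then choose $q_t$ with $e^{2t}G(q_t)\to1$, and we set
$\ell_t:=e^{2t}q_t$. For a pure power tail, $\ell_t$ is asymptotic to a constant times
$e^{2\alpha t/(\alpha-1)}$. The following is our main theorem.

\begin{thm}[domains of attraction]\label{th:main}
For each $\alpha\in(1,2)$ there is a state $\Pi_\alpha$, invariant with rate
$2\alpha/(\alpha-1)$, such that $X_t/\ell_t\Rightarrow\Pi_\alpha$ whenever $\nu$ has
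tail index $\alpha$. Conversely, if $X_t/a_t\Rightarrow\Pi_\alpha$ for some numbers
$a_t>0$, then $\nu$ has tail index $\alpha$.
\end{thm}

The order of growth and the converse hold for the whole range of $\alpha$.

\begin{thm}\label{th:tails}
\begin{enumerate}[(i)]
\item If $\nu$ has tail index $\alpha>1$, then $X_t/\ell_t$ is tight as $t\to\infty$.
Every subsequential limit $\Xi$ is a state, and $\P(L(\Xi)>x)\sim x^{1-\alpha}$ as
$x\to\infty$.
\item Let $\nu$ be arbitrary and suppose that $X_t/a_t$ converges in law to a state.
Then this state is invariant with some rate $\gamma$. Either $\gamma\le2$ and all
moments of $\nu$ are finite, or $\gamma>2$ and $\nu$ has tail index
$\gamma/(\gamma-2)$.
\end{enumerate}
\end{thm}

These theorems classify all scaling limits when $\nu$ has an infinite moment of
some order less than~$2$. A limiting state exists if and only if $\nu$ has a tail index
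$\alpha\in(1,2)$, and it is then a dilate of $\Pi_\alpha$. Each part of the next
theorem disproves Conjecture~8.2 of~\cite{LP}. The last two show that changing the
normalization does not repair it.

\begin{thm}[failure of Poisson universality]\label{th:false}
\begin{enumerate}[(i)]
\item If $\nu$ has bounded support, then $e^{-2t}X_t$ does not converge in law to a
Poisson process.
\item If some moment of $\nu$ is infinite, then $X_t/a_t$ does not converge in law to a
Poisson process for any choice of $a_t$.
\item Any $\nu_0$ can be approximated in total variation by laws $\nu$ which satisfy
the conclusion of (ii) and have $\int e^{\theta y}\nu(dy)<\infty$ for all $\theta$.
If $\nu_0$ has a density, they can be taken to have smooth densities.
\end{enumerate}
\end{thm}

Finally, the invariance theorem of~\cite{LP} has a counterpart at every rate.

\begin{thm}\label{th:rates}
For every $\gamma\ge0$ there is a stationary point process of finite positive intensity
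which is invariant with rate $\gamma$.
\end{thm}

\section{Evolution on the line and a strong solution}\label{sec:line}

\begin{defn}[solution]\label{def:sol}
A solution is a family of continuous functions $x_i(t)$, $i\in\Z$, $t\ge0$, with
$x_i\le x_{i+1}$ and $x_i(t)\to\pm\infty$ as $i\to\pm\infty$, which
obeys~\eqref{eq:rule2} and whose right derivatives obey~\eqref{eq:rule1}.
We write $X_t:=\{x_i(t):i\in\Z\}$.
\end{defn}

Only finitely many particles visit a bounded set in bounded time. The sets $X_t$
determine the trajectories, since just after any time distinct particles are still apart
and coincident ones are still together.

If a cell has length $y(t)$, call $z(t):=e^{-2t}y(t)$ its {\em reduced length}.
Until the cell vanishes,
\begin{equation}\label{eq:z}
z'=-(z_-+z_+),
\end{equation}
where $z_\pm$ belong to its current neighbors. So $y$ grows at most like $e^{2t}$, as
was noted in~\cite{LP}. Each endpoint moves outward at speed at most $y$, and
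integrating gives the following.

\begin{lem}\label{lem:contain}
A cell at time $s+t$ is contained in the dilate by $e^{2t}$, about its midpoint, of
the same cell at time $s$. \qed
\end{lem}

We compare two solutions $X,\tilde X$ by a maximum principle. Let $w(\xi,s)>0$ be locally
Lipschitz, with $\partial_sw$ continuous. Let $H(s)$ be the Hausdorff distance
between $X_s$ and $\tilde X_s$ in the metric
$\rho_s(a,b):=|\int_a^bw(\xi,s)\,d\xi|$.

\begin{lem}\label{lem:max}
Suppose that $x\in X_s$ and $\tilde x\in\tilde X_s$ satisfy $\rho_s(x,\tilde x)=H(s)>0$.
Suppose also that $x,x^\pm,\tilde x,\tilde x^\pm$ lie in an interval $J$ on which
$|\partial_\xi\log w|\le1/|J|$. Then the right derivative of $\rho_s(x,\tilde x)$
along the two trajectories is at most
\[
\Big(12+\sup_J\partial_s\log w\Big)H(s).
\]
If $w\equiv1$ it is at most $4H(s)$.
\end{lem}

\begin{proof}
By symmetry assume $\tilde x<x$. Let $\psi$ be a primitive of $w(\cdot,s)$.
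Some point of $\tilde X_s$ is within distance $H$ of $x^+$. There
$\psi\ge\psi(x^+)-H>\psi(\tilde x)$, so this point is at least $\tilde x^+$. Hence
$\psi(\tilde x^+)\le\psi(x^+)+H$. Likewise a point of $X_s$ within distance $H$ of
$\tilde x^-$ lies strictly to the left of $x$, so $\psi(\tilde x^-)\le\psi(x^-)+H$.
The velocities therefore satisfy
\[
v-\tilde v=2(x-\tilde x)+(\tilde x^--x^-)+(\tilde x^+-x^+)\le 4H/\min_Jw .
\]
This settles the case $w\equiv1$. In general the derivative equals
\[
w(x)(v-\tilde v)+(w(x)-w(\tilde x))\tilde v+\int_{\tilde x}^x\partial_sw .
\]
The first term is at most $4eH$. The second is at most $H$, because
$|w(x)-w(\tilde x)|\le H/|J|$ and $|\tilde v|\le|J|$.
\end{proof}

It is essential that the error in the next lemma does not grow with $t$.

\begin{lem}[locality]\label{lem:local}
Given $t\ge0$ and $D\ge2A>0$ there is $\eta>0$ with the following property. Suppose that
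for $s\le t$ and $|\xi|\le D$, every cell $I$ of $X_s$ or $\tilde X_s$ with
$\xi\in\bar I$ satisfies
\begin{equation}\label{eq:short}
|I|\le e^{2(s-t)}(A+|\xi|)/20 .
\end{equation}
Suppose that each point of $X_0$ or $\tilde X_0$ in $(-D,D)$ is within $\eta$ of the
other set. Then
\[
|d_{X_t}-d_{\tilde X_t}|\le 16e^6A^2/D\qquad\text{on }[-A,A].
\]
\end{lem}

\begin{proof}
Put $r:=A+|\xi|$, $p:=e^{2(t-s)}\ge1$, $g:=(D/r)^p$ and $w:=pg/r=|\partial_\xi g|$. Then
\[
|\partial_\xi\log w|\le 2p/r,\qquad \partial_s\log w=-2-2\log g .
\]
Both configurations are unbounded in both directions. So a particle at $a$ is within
$\rho_s$-distance $g(a)$ of the other configuration, and $g(a)<1$ if $|a|\ge D$.
With $\eta:=1/\max w(\cdot,0)$ we get $H(0)\le1$. Moreover $\max(H,1)$ is obtained by
maxima and minima from $1$ and finitely many functions $\rho_s(x_i(s),\tilde x_j(s))$.
It is thus continuous. Where $H>1$, the right derivative of $H$ is that of a pair
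attaining $H$, formed by a particle $a$ and a $\rho_s$-nearest particle of the other
configuration.

Suppose that $H(s)\ge e^6$. Let $J$ be the interval with center $a$ and radius
$r(a)/(8p)$. On $J$ we have $g\ge e^{-1/8}g(a)\ge e^{6-1/8}$, so $J\subset[-D,D]$.
By~\eqref{eq:short}, cells meeting $J$ have length at most $9r(a)/(160p)$, which is less
than half the radius. Hence the six points of Lemma~\ref{lem:max} lie in $J$.
Also $|J|\,|\partial_\xi\log w|\le4/7$ on $J$. That lemma gives
\[
H'\le\big(12-2-2(6-\tfrac18)\big)H<0 .
\]
Therefore $H(t)\le e^6$.

At time $t$, a particle nearest to a point of $[-A,A]$ lies in $[-2A,2A]$. Its
$\rho_t$-nearest partner lies in $[-3A,3A]$, and on this interval $w\ge D/(16A^2)$.
The two are thus at most $16e^6A^2/D$ apart.
\end{proof}

Let $\KK(A,t)$ be the set of $F\in\CC$ all of whose cells satisfy
\[
40e^{2t}|I|\le A+\dist(0,I).
\]
This set is compact. We have $d_F(x)=o(|x|)$ exactly when for each $t$ there is an
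$A$ with $F\in\KK(A,t)$. By Lemma~\ref{lem:contain}, any solution starting in
$\KK(A,t)$ satisfies~\eqref{eq:short} for all $\xi\in\R$ and $s\le t$.

If $F$ is stationary, its cells with length in $dy$ have intensity
$y^{-1}\P(L(F)\in dy)$. A cell violating the condition above has $y>Ae^{-2t}/40$, and
its left endpoint lies in a fixed interval of length at most $81e^{2t}y$. Hence
\begin{equation}\label{eq:tame}
\P\big(F\notin\KK(A,t)\big)\le81e^{2t}\,\P\big(L(F)>Ae^{-2t}/40\big).
\end{equation}

Let $F^{(D)}$ be the $4D$-periodic set obtained from $(F\cap[-D,D])\cup\{\pm D\}$ by
repeated reflection in the endpoints. It belongs to $\KK(A,t)$ if $F$ does. A locally
finite periodic set has a periodic solution, found by solving a linear equation between
finitely many collision times. For $X^{(D)}$, symmetry keeps the particles at $\pm D$
fixed, so on $[-D,D]$ this solution is the finite system of~\cite{LP}.

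\begin{proof}[Proof of Theorem~\ref{th:strong}]
Uniqueness follows from Lemma~\ref{lem:local} on letting $D\to\infty$ and then
$A\to\infty$. The last assertion follows from~\eqref{eq:tame}, since a nonempty
stationary set is almost surely unbounded in both directions.

For existence let $x_i^D$ be the trajectories started from $X^{(D)}$, labeled as in $X$
on $(-D,D)$. If $X\in\KK(A,t)$ then~\eqref{eq:short} bounds their speeds up to time $t$ by
$(A+|x_i^D|)/20$. So $A+|x_i^D|$ changes by a factor of at most $e^{t/20}$. Every
sequence $D\to\infty$ therefore has a subsequence along which all $x_i^D$ converge
locally uniformly, to limits with $x_i(s)\to\pm\infty$ as $i\to\pm\infty$.

Let $x_i(s)=\dots=x_j(s)$ be a maximal cluster in the limit, flanked by cells longer
than $8c>0$. There is $h>0$ such that for large $D$, throughout $[s,s+h]$, the flanking
cells are longer than $4c$ and $W:=x_j^D-x_i^D$ is less than $c$. While $W>0$ we have
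$W'\le2W-8c\le-6c$. Since $W(s)\to0$, these particles merge by time $s+o(1)$. They then
move with velocity $2x_i^D-x_{i-1}^D-x_{j+1}^D$ until time $s+h$. Passing to the limit
gives \eqref{eq:rule1} and~\eqref{eq:rule2}. By uniqueness the whole family converges.
\end{proof}

Locally finite sets are dense in $\KK(A,t)$, and by Lemma~\ref{lem:local} the map
$\Phi_t$ is uniformly continuous on them. It thus extends uniquely to a continuous map
on each $\KK(A,t)$. These extensions are consistent, and they commute with translations
and dilations.

\begin{lem}\label{lem:feller}
If $F_n\Rightarrow F$ are stationary random elements of $\CC$, then
$\Phi_tF_n\Rightarrow\Phi_tF$.
\end{lem}

\begin{proof}
Given $L(F_n)$, the variable $d_{F_n}(0)$ is uniform on $[0,L(F_n)/2]$. So $L(F_n)$ is
tight. By~\eqref{eq:tame}, for large $A$ all the laws are nearly carried by the compact
set $\KK(A,t)$, on which $\Phi_t$ is continuous.
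\end{proof}

\section{Stability theorem for periodic configurations}

In this section all sets have a common period, and norms are taken over one period.
Sets with finitely many points per period are dense among these, so by continuity
$\Phi_t$ is a semigroup on all of them.

\begin{pr}\label{pr:L1}
For periodic $F,\tilde F\in\CC$,
\[
\Vert d_{\Phi_tF}-d_{\Phi_t\tilde F}\Vert_1\le2e^{4t}\Vert d_F-d_{\tilde F}\Vert_1 .
\]
\end{pr}

We estimate infinitesimal displacements and integrate along paths. This device is
familiar from the $L^1$ theory of conservation laws~\cite{BC}.

\begin{proof}
We may assume that there are finitely many points per period. Lemma~\ref{lem:max} with
$w\equiv1$ gives $H'\le4H$, that is,
\begin{equation}\label{eq:sup}
\Vert d_{\Phi_tF}-d_{\Phi_t\tilde F}\Vert_\infty\le e^{4t}\Vert d_F-d_{\tilde F}\Vert_\infty .
\end{equation}
Ordered configurations with $n$ particles per period form a convex subset of $\R^n$.
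For a tangent vector $u$ at $x$ define
\[
|u|_x:=\sum_{i=1}^n\omega_i|u_i|,\qquad \omega_i:=(x_{i+1}-x_{i-1})/2 .
\]
The points nearest to $x_i$ form an interval of length $\omega_i$. So $|u|_x$ is the
$L^1$ norm of the derivative of $d_x$ in the direction $u$.

Call $x$ {\em good} if its particles are distinct, cells vanish one at a time (per period)
during $[0,t)$, and none vanishes at time $t$. Almost every $x$ is good. Indeed, suppose
that the first multiple collision follows $k$ simple ones. Running backward, for each of
the finitely many orders of collisions, expresses $x$ as a smooth function of $k+1$ times and at
most $n-k-2$ positions. If instead the next collision is simple and occurs at time $t$, there are $k$
free times and $n-k-1$ positions. In both cases there are fewer than $n$ parameters.

Simple collisions are transversal, so $\Phi_t$ is smooth near a good point. We claim
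that its derivative there expands $|\cdot|$ by at most $e^{4t}$. Between collisions
$u_i'=2u_i-u_{i-1}-u_{i+1}$, and $\omega$ satisfies the same equation. Hence
\begin{align*}
\frac{d}{ds}\sum_i\omega_i|u_i|
&\le\sum_i(2\omega_i-\omega_{i-1}-\omega_{i+1})|u_i|
 +\sum_i\omega_i\big(2|u_i|+|u_{i-1}|+|u_{i+1}|\big)\\
&=4\sum_i\omega_i|u_i| .
\end{align*}
Now let particles $i$ and $i+1$ collide, with cells of lengths $l$ and $r$ to their left
and right. Their velocities are $l$ and $-r$, and that of the merged particle is $l-r$.
The collision time varies by $\delta=(u_{i+1}-u_i)/(l+r)$. The merged particle is therefore
displaced by
\[
u_i+r\delta=\frac{lu_i+ru_{i+1}}{l+r}.
\]
The weights are $l/2$ and $r/2$ before the collision and $(l+r)/2$ after it. So the norm
does not increase, and the claim follows.

By Fubini's theorem, almost every segment in the configuration space consists almost
entirely of good points. By~\eqref{eq:sup}, $d_{\Phi_tx}(\xi)$ is Lipschitz along such a
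segment for each $\xi$. Integrating its derivative gives
\[
\Vert d_{\Phi_tx}-d_{\Phi_t\tilde x}\Vert_1
\le e^{4t}\int_0^1|\tilde x-x|_{x+\theta(\tilde x-x)}\,d\theta .
\]
By continuity this holds for all segments, including those with coincident particles at
an end.

Suppose that $\tilde F$ is $F$ with one more point, which cuts a cell into pieces of
lengths $a\le b$. Double the nearer endpoint of the cell and slide one copy to the new
point. The integral above is $a(a+b)/2\le ab$, while
$\Vert d_F-d_{\tilde F}\Vert_1=ab/2$. This proves the proposition for such a pair.
Adding points decreases the distance function, so summing proves it whenever
$F\subseteq\tilde F$. In general compare both sets with $F\cup\tilde F$, whose distance
function is $\min(d_F,d_{\tilde F})$.
\end{proof}

We also need the evolution of isolated cells. A {\em seed set} $\sigma$ is a periodic
collection of pairs $(c,r)\in\R\times(0,\infty)$, finite per period, with distinct $c$.
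Let $B_t(\sigma)$ be the complement of the union of the open intervals with centers $c$
and lengths $re^{-2t}$.

\begin{lem}\label{lem:free}
If the intervals defining $B_T(\sigma)$ have disjoint closures, then
$\Phi_tB_t(\sigma)=\Phi_TB_T(\sigma)$ for all $t\ge T$.
\end{lem}

\begin{proof}
Approximate $B_t(\sigma)$ by a locally finite periodic subset which has the same seed
cells and whose other cells are shorter than $\eta$. By Lemma~\ref{lem:contain}, no two
seed cells are adjacent up to time $t-T$. By~\eqref{eq:z}, each loses at most
$2\eta(t-T)$ of its reduced length. So it fills all but $O(\eta)$ of its dilate, while the
other cells have length $O(\eta)$. Letting $\eta\to0$ gives
$\Phi_{t-T}B_t(\sigma)=B_T(\sigma)$.
\end{proof}

\section{The survival of long cells}\label{sec:long}

Here we prove Theorem~\ref{th:tails}. We use the following facts on regular variation
\cite[Sections 1.3--1.6]{BGT}.
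\begin{enumerate}[(a)]
\item A positive measurable $f$ for which $f(cx)/f(x)$ has a positive finite limit for
every $c>0$ is regularly varying: the limit is $c^\beta$ for some index $\beta$. Then
$\log f(x)/\log x\to\beta$. If $\beta>0$, then $f$ is asymptotic to a continuous increasing
function whose inverse is regularly varying of index $1/\beta$.
\item (Karamata.) For $\alpha>1$, $\nu$ has tail index $\alpha$ if and only if $G$ is
regularly varying of index $1-\alpha$. In that case
$x\,\nu(x,\infty)/m\sim(1-1/\alpha)G(x)$. If also $\alpha<2$, then
$\int_0^xG\sim xG(x)/(2-\alpha)$.
\item (Potter.) If $f$ is positive and nonincreasing on $[0,\infty)$ and regularly varying
of index $1-\alpha$, then $f(uR)\le Cu^{-\alpha}f(R)$ for $R\ge1$ and $0<u\le1$.
\end{enumerate}

Let $\P^0$ be the Palm law, under which the initial cell lengths $Y_j$, $j\in\Z$, are
independent with law $\nu$. Let $z_j(t)$ be the reduced lengths, set to zero once a cell has
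vanished. Since the flow commutes with translations, Campbell's formula shows that the cell
covering the origin at time $t$ has a given translation invariant property with probability
\begin{equation}\label{eq:palm}
m^{-1}e^{2t}\,\E^0[z_0(t);\text{ cell $0$ has the property}] .
\end{equation}
As $z_0(t)\le Y_0$, it follows that
\begin{equation}\label{eq:upper}
\P(L_t>e^{2t}R)\le e^{2t}G(R).
\end{equation}
We also have
\begin{equation}\label{eq:persist}
\P(d_s>r,\ d_{s+T}\le\delta)\le2\delta e^{2T}/r .
\end{equation}
Indeed, if $d_s>r$ then by Lemma~\ref{lem:contain} the cell covering the origin at time
$s+T$ had length at least $re^{-2T}$ at time $s$. Such cells have intensity at most
$e^{2T}/r$, and in each of them the points within $\delta$ of an end have measure at most
$2\delta$.

The next lemma shows that~\eqref{eq:upper} is nearly sharp. Call $R\ge1$
{\em $k$-regular} if $G(uR)\le ku^{-k}G(R)$ for all $0<u\le1$.

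\begin{lem}\label{lem:survive}
Given $k$ and $\eta\in(0,1)$ there is $\delta_0>0$ such that, if $R$ is $k$-regular and
$e^{2t}G(R)\le\delta_0$, then
\[
\P^0\big(z_0(t)\ge(1-\eta)y\mid Y_0=y\big)\ge1-\eta\qquad\text{for all }y\ge R .
\]
Consequently, by~\eqref{eq:palm},
\begin{equation}\label{eq:lower}
\P\big(L_t>(1-\eta)e^{2t}R\big)\ge(1-\eta)^2e^{2t}G(R).
\end{equation}
\end{lem}

\begin{proof}
Condition on $Y_0=y$ throughout. Let $g_j$ be the initial distance between cells $0$ and
$j$, and let
\[
M_s:=\sup\{Y_j:j\ne0,\ g_j\le e^{2s}(y+Y_j)/2\}.
\]
By Lemma~\ref{lem:contain}, both neighbors of cell $0$ at time $s$ have reduced length at
most $M_s$. The variable $g_j$ is independent of $Y_j$, and the renewal function grows at
most linearly. So for $0<x\le y$, with constants depending only on $\nu$,
\[
\P^0(M_s>x)\le C'\,\E^0\big[1+e^{2s}(y+Y_1);\,Y_1>x\big]\le Ce^{2s}yG(x)/x .
\]
Using $\min(1,v)\le2v/(1+v)$, and integrating in $s$ and then in $x=uy$, we obtain
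\[
\E^0\int_0^t\min(M_s,y)\,ds\le y\Theta,\qquad
\Theta:=\int_0^1\log\Big(1+\frac{Ce^{2t}G(uR)}u\Big)du .
\]
Also $\P^0(M_t>y)\le2\Theta$, because $\min(1,v)\le2\log(1+v)$. As $M_s$ is nondecreasing,
\eqref{eq:z} gives
\[
y-z_0(t)\le y\mathbf 1_{\{M_t>y\}}+2\int_0^t\min(M_s,y)\,ds .
\]
So $y-z_0(t)$ has mean at most $4y\Theta$. Finally
$\Theta\le\int_0^1\log(1+Ck\delta_0u^{-k-1})\,du$, which is at most $\eta^2/4$ for small
$\delta_0$. Apply Markov's inequality.
\end{proof}

If $\nu$ has tail index $\alpha>1$, then with $\gamma=2\alpha/(\alpha-1)$ we have
\begin{equation}\label{eq:scales}
e^{2t}G(xq_t)\to x^{1-\alpha},\qquad
\frac{\ell_t}{m}\,\nu(xq_t,\infty)\to\frac{\alpha-1}{\alpha}x^{-\alpha},\qquad
\frac{\ell_{t+s}}{\ell_t}\to e^{\gamma s}.
\end{equation}
The midpoints $c_j$ of the initial cells satisfy $c_j\sim mj$ by the law of large numbers.
The Poisson limit for rare independent events therefore gives
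\begin{equation}\label{eq:seeds}
\{(c_j/\ell_t,\,Y_j/q_t)\}_j\ \longrightarrow\
\text{a Poisson process of intensity }(\alpha-1)r^{-\alpha-1}\,dc\,dr
\end{equation}
in law, on each set $[-D,D]\times(\ee,\infty)$.

\begin{proof}[Proof of Theorem~\ref{th:tails}(i)]
Tightness follows from \eqref{eq:upper} and~\eqref{eq:scales}. Let $\Xi$ be a subsequential
limit. It is stationary and nonempty, and we must show that $\P(0\in\Xi)=0$.

Fix a small $\eta>0$. By (c), all $R\ge1$ are $k$-regular for some $k$. By
Lemma~\ref{lem:survive} there is $K$ such that, for large $s$, a cell of initial length
above $Kq_s$ keeps at least half its reduced length until time $s$ with probability at
least $1-\eta$.

Fix $h>0$, take $T$ large, and put $s=t-T$. Consider the initial cells with length in
$(Kq_s,2Kq_s]$ and midpoint within $h\ell_t/2$ of the origin. Their number converges, in law
and in expectation, to a Poisson variable with mean $\mu=c_Khe^{\gamma T}$, where $c_K>0$.
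In the limit it is below $3\mu/4$ with probability less than $\eta$. By Markov's inequality,
the limiting probability that more than $\mu/4$ of these cells lose over half their reduced
length is at most $4\eta$. So for large $t$, with probability at least $1-5\eta$, the
interval $J_t:=[-h\ell_t,h\ell_t]$ contains at least $\mu/2$ cells of $X_s$ of length at least
$K\ell_s/2$. On this event $d_{X_s}>K\ell_s/8$ on a fraction at least $2c$ of $J_t$, where
$c>0$ does not depend on $h$ or $T$.

By~\eqref{eq:persist} and Markov's inequality there is then $\delta>0$ such that for large
$t$, with probability at least $1-6\eta$, we have $d_{X_t}\ge\delta\ell_t$ on a fraction at
least $c$ of $J_t$. This is a closed condition on $X_t/\ell_t$. Hence
\[
\P\big(|[-h,h]\setminus\Xi|\ge2ch\big)\ge1-6\eta\qquad\text{for every }h>0 .
\]
By stationarity and Lebesgue's density theorem, the origin is almost surely a density
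point of $\Xi$ if it belongs to $\Xi$. Letting $h\to0$ gives $\P(0\in\Xi)\le6\eta$.

Thus $\Xi$ is a state, and $L$ is almost surely continuous at $\Xi$. The tail asymptotics
follow from \eqref{eq:upper} and~\eqref{eq:lower} with $R=xq_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tails}(ii)]
Let $\Xi$ be the limit. We may take $a_t$ measurable, by replacing it with the asymptotically
equivalent solution of $\E e^{-d_t/a_t}=\E e^{-d_\Xi(0)}$. For fixed $s$,
Lemma~\ref{lem:feller} gives $X_{t+s}/a_t\Rightarrow\Phi_s\Xi$. So $d_{t+s}/a_t$ converges in law,
and its limit is almost surely positive by~\eqref{eq:persist}. The same is true of
$d_{t+s}/a_{t+s}$. Hence $a_{t+s}/a_t$ has a positive finite limit, which by (a) is of the form
$e^{\gamma s}$. It follows that $\Xi$ is invariant with rate $\gamma$. Moreover
$b_t:=e^{-2t}a_t$ is a regularly varying function of $e^t$ of index $\gamma-2$.

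Suppose that some moment of $\nu$ is infinite. Then $x^kG(x)$ is unbounded for some $k\ge2$.
Choose $R_n\to\infty$ with
\[
R_n^kG(R_n)\ge\tfrac12\sup_{x\le R_n}x^kG(x)\ge1 .
\]
These are $k$-regular. Take $\eta=1/2$ in Lemma~\ref{lem:survive} and define $t_n\to\infty$ by
$e^{2t_n}G(R_n)=\delta_0$. Since $L_t/a_t$ is tight, \eqref{eq:lower} forces $R_n=O(b_{t_n})$.
But $R_n^k\ge e^{2t_n}/\delta_0$. Therefore $\gamma\ge2+2/k$.

It remains to treat $\gamma>2$. Put $\alpha=\gamma/(\gamma-2)$. By (a) there is a positive,
continuous, decreasing $G_0$ on $[0,\infty)$, regularly varying of index $1-\alpha$, with
$e^{2t}G_0(b_t)\to1$. By (b) it suffices to show that $f:=G/G_0$ has a positive finite limit at
infinity. Let
\[
S:=\sup_{x>0}x^{\alpha-1}\P(L(\Xi)>x)>0 .
\]
Fix $x$, and for large $R$ choose $t$ with $e^{2t}G_0(R)=x^{1-\alpha}$. Then $R/b_t\to x$, and
\eqref{eq:upper} gives $\P(L(\Xi)>x)\le x^{1-\alpha}\liminf f$. Thus $S\le\liminf f$.

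Let $\Lambda:=\limsup f\in(0,\infty]$. Choose $R_n\to\infty$ with $f(R_n)\to\Lambda$ and
$\sup_{[0,R_n]}f=O(f(R_n))$. By (c) applied to $G_0$, the $R_n$ are $k$-regular for some $k$.
Given $\eta$, define $t_n$ by $e^{2t_n}G(R_n)=\delta_0$. Then
$R_n/b_{t_n}\to x_0:=(\Lambda/\delta_0)^{1/(\alpha-1)}$, and \eqref{eq:lower} gives
\[
\P\big(L(\Xi)\ge(1-\eta)x_0\big)\ge(1-\eta)^2\delta_0 .
\]
Hence $\Lambda<\infty$ and $S\ge(1-\eta)^{\alpha+1}\Lambda$. Letting $\eta\to0$ yields
$\Lambda\le S\le\liminf f$.
\end{proof}

\section{Convergence to the asymptotic states}

The idea is that the growth rate $2\alpha/(\alpha-1)$ exceeds the rate $4$ of
Proposition~\ref{pr:L1} exactly when $\alpha<2$. In this range all but the longest initial
cells can be discarded.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\nu$ have tail index $\alpha\in(1,2)$. Put $Z_t:=X_0/\ell_t$, so that
$X_t/\ell_t=\Phi_tZ_t$. We approximate $Z_t$ twice.

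First replace it by the periodic set $Z_t^{(D)}$. By \eqref{eq:tame} and~\eqref{eq:scales},
\[
\limsup_{t\to\infty}\P\big(Z_t\notin\KK(A,t)\big)\le81(A/40)^{1-\alpha}.
\]
If $Z_t\in\KK(A,t)$ and $D\ge2A$, then by Lemma~\ref{lem:local} the distance functions of
$\Phi_tZ_t$ and $\Phi_tZ_t^{(D)}$ differ by at most $16e^6A^2/D$ on $[-A,A]$.

Next let $Z_t^{D,\ee}$ be the union of $Z_t^{(D)}$ with all of its cells of length at most
$\ee e^{-2t}$. Filling a cell $I$ changes the distance function by $|I|^2/4$ in $L^1$. By
stationarity, and allowing for the cells cut at $\pm D$, the expected sum of $|I|^2$ over the
filled cells in $[-D,D]$ is at most
\[
\frac{2D}{\ell_t}\E[L_0;L_0\le\ee q_t]+2\ee^2e^{-4t}
\le\frac{2D}{\ell_t}\int_0^{\ee q_t}G+2\ee^2e^{-4t}.
\]
A period consists of two copies of $[-D,D]$. So Proposition~\ref{pr:L1} and fact (b) give
\[
\limsup_{t\to\infty}\E\big\Vert d_{\Phi_tZ_t^{(D)}}-d_{\Phi_tZ_t^{D,\ee}}\big\Vert_1
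\le\frac{2D\ee^{2-\alpha}}{2-\alpha}+2\ee^2 .
\]
Distance functions are $1$-Lipschitz, so closeness in $L^1$ implies uniform closeness.

Now $Z_t^{D,\ee}=B_t(\sigma_t)$ for a seed set $\sigma_t$. The cells cut at $\pm D$ are filled
except with probability at most $2G(\ee q_t)\to0$. Hence $\sigma_t$ converges in law to the seed
set $\sigma$ obtained by restricting the Poisson process in~\eqref{eq:seeds} to
$[-D,D]\times(\ee,\infty)$ and reflecting. Along any sequence of times tending to infinity,
realize this convergence almost surely. Take a random $T$ so large that the intervals defining
$B_T(\sigma)$ have disjoint closures. For large $t$, Lemma~\ref{lem:free} gives
\[
\Phi_tZ_t^{D,\ee}=\Phi_TB_T(\sigma_t)\longrightarrow\Phi_TB_T(\sigma).
\]
The limit does not depend on $T$, and its law depends only on $\alpha$, $D$ and $\ee$.

Choose $A$ large, then $D$ large, then $\ee$ small. We find that for all large $t$ the law of
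$X_t/\ell_t$ is as close as we wish, in the Prokhorov metric, to a fixed law. The choices depend
only on $\alpha$ and the desired accuracy. By completeness $X_t/\ell_t$ converges in law, to a
limit $\Pi_\alpha$ depending only on $\alpha$. It is a state by Theorem~\ref{th:tails}(i). Its
invariance follows from Lemma~\ref{lem:feller} and~\eqref{eq:scales}. The converse is a case of
Theorem~\ref{th:tails}(ii).
\end{proof}

\section{Light tails and the Poisson limit}

This section proves Theorem~\ref{th:false}. Part (ii) follows from Theorem~\ref{th:tails}(ii),
since the Poisson rate is~$2$.

If $\nu$ is supported in $(0,B]$ then $L_t\le Be^{2t}$. For a Poisson process $L$ is
unbounded. So a Poisson limit for $X_t/a_t$ forces $a_t=o(e^{2t})$, and hence
\begin{equation}\label{eq:slow}
e^{-2t}d_t\to0\quad\text{in probability.}
\end{equation}
This proves part (i). For part (iii) we show that under~\eqref{eq:slow}, a few cells of
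length proportional to $t$ create a second length scale at time $t$.

\begin{lem}\label{lem:two}
Let $\nu$ be supported in $(0,B]$ and satisfy~\eqref{eq:slow}. Fix $\theta>0$. Put $R=\theta t$,
$p=me^{-2t}/(100R)$ and $\nu'=(1-p)\nu+p\beta$, where $\beta$ is any probability measure on
$[R,2R]$. For all large $t$, the process with gap law $\nu'$ satisfies
\[
\P(d_t<Be^{2t})>10^{-3},\qquad \P(d_t>Re^{2t}/8)>10^{-3}.
\]
\end{lem}

\begin{proof}
Call the cells drawn from $\beta$ {\em giants}. The mean of $\nu'$ tends to $m$.
By~\eqref{eq:palm}, a giant covers the origin at time $t$ with probability at most $1/50+o(1)$.
This gives the first inequality. For the second it suffices to show that a giant has
$z(t)>R/2$ with Palm probability at least $1/2$. The middle halves of such giants then cover a
fraction at least $1/800-o(1)$ of the line.

Condition cell $0$ to be a giant, with its right endpoint initially at the origin. Let $E$ be
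the event that no other giant starts within distance $10Re^{2t}$ of it. By the elementary renewal
theorem, $\P^0(E^c)\le1/5+o(1)$. We work on $E$. By Lemma~\ref{lem:contain}, up to time $t$ the
other giants stay at distance at least $9Re^{2t}$ from the origin, and the neighbors of cell $0$
have reduced length at most $B$.

Let $\tau$ be the minimum of $t$ and the first time that $z_0=R/2$. For large $t$, the right
endpoint $b(s)$ of cell $0$ satisfies
\begin{equation}\label{eq:front}
b'(s)\ge Re^{2s}/3,\qquad b(s)\le Re^{2s}\qquad(s\le\tau).
\end{equation}
Put $\eta=\theta/20$. For integers $0\le k\le t-1$, let $N_k$ count the cells which, at some time
$u\le\tau$ in $[k+1,k+2)$, are the right neighbor of cell $0$ and have reduced length above $\eta$.
Before $\tau$ a right neighbor lasts for time at most $2B/R$, by~\eqref{eq:z}. Hence
\begin{equation}\label{eq:damage}
\int_0^\tau z_+\,ds\le B+\eta t+\frac{2B^2}R\sum_kN_k .
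\end{equation}

To bound $N_k$ we compare with a system without giants. Let $X^*_0$ be a stationary renewal
process with gap law $\nu$, translated so that its first positive point is at the origin. The
translation is by at most $B$. Couple it to agree with $X_0$ on $[0,10Re^{2t}]$ when $E$ occurs.

Let $I$ be the position at time $k$ of a cell counted by $N_k$, and let $\xi\in I$. Then
$|I|>\eta e^{2k}$, and $|\xi-b(u)|\le Be^{2k+4}$ by Lemma~\ref{lem:contain}. By~\eqref{eq:front},
$b(u)-b(k)\ge Re^{2k}$. So for large $t$ the interval with center $\xi$ and radius $D=Re^{2k}/2$
lies in $(b(k),2Re^{2t})$. It meets no giant up to time $k$. Apply Lemma~\ref{lem:local}, centered
at $\xi$, with final time $k$ and $A=20Be^{2k}$. For large $t$ this gives
\[
|d_{X_k}(\xi)-d_{X^*_k}(\xi)|\le CB^2e^{2k}/R\le\eta e^{2k}/8 .
\]
Thus $d_{X_k^*}>\eta e^{2k}/8$ on the middle half of $I$. These middle halves are disjoint, have
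length above $\eta e^{2k}/2$, and lie in $[0,2Re^{2k+4}]$. Undoing the translation and using
stationarity, we get
\[
\E^0[N_k;E]\le C\eta^{-1}R\;\P_\nu(d_k>\eta e^{2k}/8),
\]
where $\P_\nu$ refers to the stationary process with gap law $\nu$.

By~\eqref{eq:slow} the sum of these bounds over $k\le t-1$ is $o(Rt)$. By~\eqref{eq:damage} and its
mirror image, the loss $Y_0-z_0(\tau)$ has expectation at most $2\eta t+o(t)$ on $E$. If
$z_0(t)\le R/2$, this loss is at least $\theta t/2$. Therefore
\[
\P^0(z_0(t)\le R/2)\le\tfrac15+4\eta/\theta+o(1)<\tfrac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}(iii)]
Give the gap laws the complete metric $\int(1+y)\,|\nu-\nu'|(dy)$. Convergence in this metric lets
us couple the stationary renewal processes to agree, with high probability, on any fixed number of
cells about the origin. By Lemma~\ref{lem:feller}, for fixed $t,B,R$ the two inequalities of
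Lemma~\ref{lem:two} therefore define an open set of gap laws.

Start from a compactly supported $\nu_1$ close to $\nu_0$ in total variation. Suppose that $\nu_n$
has been chosen, with support in $(0,B_n]$. If it has no Poisson limit under any normalization, take
$\nu=\nu_n$ and stop. Otherwise it satisfies~\eqref{eq:slow}. Let $\nu_{n+1}$ be the law $\nu'$ of
Lemma~\ref{lem:two}, with $\theta=1/(2n)$, a smooth $\beta_n$, and a large time $t_n>n$. We can
arrange that
\[
R_n>8nB_n,\qquad p_ne^{2nR_n}=p_ne^{t_n}\le2^{-n}.
\]
We can also make $\nu_{n+1}$ as close to $\nu_n$ as we please. If the steps are small enough, then
$\nu_n$ converges to a law $\nu$, close to $\nu_1$, which lies in the open set of every step.

Since $\nu\le\nu_1+\sum p_n\beta_n$, all its exponential moments are finite. With
$r_n=B_ne^{2t_n}$, each of the events $\{d_{t_n}<r_n\}$ and $\{d_{t_n}>nr_n\}$ has probability above
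$10^{-3}$. So $d_t/a_t$ cannot converge to a law on $(0,\infty)$. Finally, if $\nu_0$ has a density,
take $\nu_1$ with a smooth one. Then $\nu$ is a locally finite combination of smooth densities.
\end{proof}

\section{Time reversal and invariant states of every rate}

Backward in time, cell lengths follow the discrete heat equation, and cells of length zero may be
inserted at will. This freedom is used in both \cite{LP} and~\cite{Ei}. We choose the insertions
so as to keep a moment bounded, and then average over time in the manner of Krylov and Bogolyubov.

\begin{proof}[Proof of Theorem~\ref{th:rates}]
For $\gamma=0$ take a randomly translated lattice. Let $\gamma>0$, put
$S_t:=e^{-\gamma t}\Phi_t$, and choose $p>1$ with $\gamma(1-1/p)<1$. Let $h_T$ be the time $T$ kernel
of $y_i'=y_{i-1}-2y_i+y_{i+1}$ on $\Z$. It is positive, with $h_T(0)=1-2T+O(T^2)$,
$h_T(\pm1)=T+O(T^2)$, and remaining mass $O(T^2)$.

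Let $Z$ be locally finite with period $P$ and cell lengths $y$. Write $\lambda$ for its number of
particles per unit length, and put $M:=P^{-1/p}\Vert y\Vert_p$, the norm being over one period. For
each cell longer than~$1$, insert one new cell of length zero on each side of it. Run
\eqref{eq:rule1} backward for time $T$, treating the new particles as distinct, and dilate by
$e^{\gamma T}$. Call the result $Z'$. All lengths become positive at once, so $S_TZ'=Z$. Clearly
\[
\lambda'\le e^{-\gamma T}(\lambda+2).
\]

Split the padded sequence of lengths into its entries above $1$ and the rest. The second part has
norm at most $P^{1/p}$, which convolution with $h_T$ does not increase. The nonzero entries of the
first part are at least three places apart. Convolution therefore multiplies its norm by at most
\[
\big(h_T(0)^p+2h_T(1)^p\big)^{1/p}+O(T^2)=1-2T+o(T).
\]
Hence $M'\le e^{T}\big[(1-2T+o(T))M+1\big]$. Fix $T$ so small that the coefficient of $M$ is less
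than~$1$. Then $\lambda$ and $M$ stay bounded along the sequence $Z_0=\Z$, $Z_{n+1}=Z_n'$.

Translate $Z_n$ uniformly over its period, and let $\Xi_n:=S_UZ_n$, where $U$ is independent and
uniform on $[0,nT]$. Its law is a mixture of the laws of $S_uZ_j$ with $0\le u\le T$ and $j\le n$.
We have $\E L(Z_j)^{p-1}=M(Z_j)^p$, and under $\Phi_u$ cells grow by a factor of at most $e^{2T}$.
So both $\E L(\Xi_n)^{p-1}$ and the intensity of $\Xi_n$ are bounded. A subsequence therefore
converges in law in $\CC$ to a stationary $\Xi$. The number of points in an open interval is lower
semicontinuous on $\CC$, so $\Xi$ has finite intensity. The laws of $\Xi_n$ and $S_t\Xi_n$ differ by
at most $t/(nT)$ in total variation. By Lemma~\ref{lem:feller}, $S_t\Xi$ has the law of $\Xi$.
\end{proof}

\section{Further comments and questions}

Three questions are left open. The first concerns tail indices $\alpha\ge2$. For these,
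Theorem~\ref{th:tails} gives the exact order of growth and the tail of every limit point, but not
convergence. Proposition~\ref{pr:L1} cannot be improved to close this gap, since for an isolated
cell $\Vert d\Vert_1$ grows exactly like $e^{4t}$.

\begin{conj}
Theorem~\ref{th:main} holds for every $\alpha>1$.
\end{conj}

Second, our convergence theorem describes the cells as seen from a typical point of the line. We
have shown that the cells of $\Pi_\alpha$ cover almost every point, but we have not excluded
accumulations of very small cells.

\begin{conj}
The state $\Pi_\alpha$ is locally finite and has finite intensity.
\end{conj}

Third, the domain of attraction of the Poisson process is undetermined. By
Theorem~\ref{th:false} it contains only laws with all moments finite, and its complement is dense
even among laws with all exponential moments. This is consistent with the simulations
in~\cite{LP}, which use normalized cell sizes and particular initial laws. We do not know whether
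the domain contains any law other than the exponential ones.

\end{document}
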